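\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\title{The axiom of choice in NF and NFB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\USC}{\mathit{USC}}
\newcommand{\WC}{\mathit{WC}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\begin{document}
\maketitle
\begin{abstract}
We show that Quine's NF refutes the axiom of choice for well-ordered
families and the partition principle, but is consistent with the axiom
of choice for all Cantorian families. If NFUB is consistent, then NF is
consistent with Cantorian choice together with the strong axioms of NFUB.
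\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{NF and choice.}

Quine's set theory NF consists of extensionality and comprehension for
stratified formulas. Specker \cite{Sp53} proved that it refutes the
axiom of choice. Jensen's variant NFU \cite{Jen}, which allows
urelements, is compatible with choice, and it is there that strong axioms
of infinity have mostly been studied \cite{Hol01,Sol}. Holmes and
Wilshaw \cite{HW} have now proved that NF itself is consistent. How much
choice must one give up in order to work in it?

Specker's argument [analysed further by Crabb\'e \cite{Cra}] is directed
against the full axiom. On the other side, the models of \cite{HW} depend
on a cardinal parameter, and by taking it large one obtains dependent
choices, a well-ordering of the continuum, and similar local statements.
Most of the classical weak forms of choice lie between these extremes.

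Two of them are {\em well-ordered choice} [every well-orderable family of
non-empty sets has a choice function] and the {\em partition principle}
[if $X$ maps onto $Y$, then $Y$ injects into $X$]. Over ZF, neither
implies the axiom of choice; for the partition principle this was shown
only recently \cite{OAI}. We shall see that NF refutes both.

Write $V$ for the universe and $\USC(X)$ for the set of one-element
subsets of $X$. [For reasons of stratification, a choice function in NF
assigns to each set in its domain a one-element subset of that set.]

\begin{theorem}\label{negative}
NF proves that there is a well-orderable partition $\Pi$ of $V$ with the
following properties.
\begin{enumerate}
\item $\USC(V)$ maps onto $\Pi$, but $\Pi$ does not inject into $\USC(V)$.
\item No function assigns to each member of $\Pi$ a non-empty finite
subset of it.
\end{enumerate}
Consequently NF refutes well-ordered choice, the partition principle, the
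dual Schr\"oder--Bernstein theorem, and the axiom of multiple choice.
\end{theorem}

\subsection{Cantorian choice and NFB.}

A set $X$ is {\em Cantorian} if it is equipotent with $\USC(X)$, and
{\em strongly Cantorian} if the map $x\mapsto\{x\}$ on $X$ is a set. The
sets of ordinary mathematics are Cantorian, while $V$ is not. So the
natural response to Specker's theorem is to keep choice for the Cantorian
sets. We consider three axioms.

\begin{description}
\item[CC] Every Cantorian family of non-empty sets has a choice function.
[The members of the family are arbitrary.]
\item[CDC] $DC_\lambda$ holds for every infinite Cantorian initial ordinal
$\lambda$.
\item[LW] Every linearly orderable set is well-orderable.
\end{description}
We take $DC_\lambda$ in the form used by Wolk \cite{Wolk}: if every
well-ordered chain of type less than $\lambda$ in a partial order has a
strict upper bound, then there is a chain of type $\lambda$.

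Holmes' system NFUB adds two principles to NFU with infinity and choice:
\begin{enumerate}
\item[(A)] Every Cantorian set is strongly Cantorian.
\item[(B)] Every collection of Cantorian ordinals defined by a formula
[stratified or not, parameters allowed] consists of the Cantorian ordinals
in some set.
\end{enumerate}
Solovay \cite{Sol} proved NFUB equiconsistent with ZFC without the power
set axiom plus the existence of a weakly compact cardinal. We write NFB
for NF together with (A) and (B).

\begin{theorem}\label{positive}
\begin{enumerate}
\item ZFC proves that NF $+$ CC $+$ CDC $+$ LW is consistent.
\item If NFUB is consistent, then so is NFB $+$ CC $+$ CDC $+$ LW.
\item Both statements remain true if the three axioms are replaced by
the antichain principle: every partial order has a maximal antichain.
\end{enumerate}
\end{theorem}

Remarks:
\begin{enumerate}
\item Under CC every Cantorian set is well-orderable. So the two theorems
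locate a boundary: choice can hold for every Cantorian index set, and
must fail for some well-ordered one.

\item The boundary is delicate. We show that CC is refuted by Holmes'
axiom of Large Ordinals, the other strong axiom of \cite{Hol01}. Indeed,
CC fails in every model of NF in which the $T$ operation never raises an
ordinal.

\item There are four classical principles, each implying the next, which
are equivalent to choice in ZF but not in set theory with atoms
\cite[Chapter 9]{Jech}. They are multiple choice, the antichain principle,
LW, and the well-orderability of the power set of every well-orderable
set. NF refutes the first and is consistent with the other three.

\item Our construction does not use the theorem of \cite{HW}, and so
includes another proof of it. But it rests on an idea of Holmes
\cite{Hol95,HW}: one set is made to serve as the power set of many
different sets, arranged along a tree of descending sequences. The passage
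from an automorphism to an untyped model goes back to Specker \cite{Sp62},
Jensen and Boffa \cite{Bof}. Symmetric sets and free amalgams come from the
theory of permutation models and Fra\"{\i}ss\'e limits. What CC requires in
addition is that the permitted size of a support should {\em decrease}
as the type increases.
\end{enumerate}

Theorem~\ref{negative} is the shorter of the two, and is proved in
Section 2. Section 3 defines the combinatorial objects from which our
models are made. Section 4 builds a model of NF from a model of ZFC with an
automorphism, and Section 5 determines which choice principles hold in it.
Section 6 supplies the automorphisms; only there is the weakly compact
cardinal used. The antichain principle is treated in a postscript.

\section{Refuting well-ordered choice}

\subsection{Outline of the proof}

Throughout this section we work in NF. We first adapt Specker's counting
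argument to show that some well-orderable set is very much larger than
every well-orderable subset of $\USC(V)$. We then use the members of this
set to cut $V$ into pieces, and show that there are too many pieces for a
choice function to exist.

\subsection{Cardinals}

The facts in this paragraph are standard; see \cite{For}. NF proves
infinity and has an ordered pair of the same type as its coordinates. In
particular $|V|+|V|=|V|$. One puts $T|X|=|\USC(X)|$, and defines $T$ on
ordinals similarly. Although $T$ is not a set, it may occur in stratified
formulas if it is counted as raising type by one. It maps the cardinals
isomorphically onto the cardinals $\le T|V|$, and it preserves the parity
of natural numbers. We have $T|\pw(X)|=|\pw(\USC(X))|$. The ordinals below
$\alpha$ have order type $T^2\alpha$; hence the order type $\Omega$ of all
the ordinals exceeds every $T^2\alpha$.

Let $\WC$ be the set of cardinals of well-orderable sets. Call
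$\mu\in\WC$ {\em low} if $\mu\le T|V|$. Then $T$ maps $\WC$ isomorphically
onto the initial segment of low cardinals. This segment is proper, since
otherwise every ordinal would have the form $T^2\alpha$.

\begin{definition}
Let $\lambda,\mu\in\WC$ and $|X|=\mu$. We say that $\lambda$ is {\em within
reach} of $\mu$ if $T^2\lambda\le|\pw(\pw(X))|$.
\end{definition}

Here $\lambda$ and $\mu$ receive the same type, so the relation is a set.
It holds when $\lambda\le\mu$, and it persists when $\lambda$ is decreased
or $\mu$ increased. It holds of $\lambda,\mu$ iff it holds of
$T\lambda,T\mu$.

\subsection{A cardinal out of reach}

\begin{lemma}\label{reach}
Some $\lambda\in\WC$ is not within reach of any low cardinal.
\end{lemma}

Proof: Suppose not. For $\mu\in\WC$, let $F(\mu)$ be the least member of
$\WC$ not within reach of $\mu$, if there is one. Then $F$ is a set, and
$F(\mu)>\mu$ when it is defined. Moreover:
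\begin{enumerate}
\item If $F(\mu)$ is defined, then $F(T\mu)=TF(\mu)$.
\item If $F(\mu)$ is undefined, then $F(T\mu)$ is undefined or not low.
\item If $\mu$ is not low, then $F(\mu)$ is undefined.
\end{enumerate}
The first two statements hold because $T$ preserves and reflects the
relation of reach. The third is our supposition.

The {\em orbit} of $\mu$ is the least set containing $\mu$ and closed under
$F$. By 1--3, the orbit of $T\mu$ consists of the image under $T$ of the
orbit of $\mu$, with at most one further term. So the set $B$ of
cardinals with finite orbits satisfies $\mu\in B\iff T\mu\in B$. It is
non-empty by 3.

Let $b$ be the least member of $B$. Then $b\le Tb$, so $b$ is low, say
$b=Tc$. Since $c\in B$, we have $b\le c$, and so $Tb\le b$. Thus $Tb=b$.

If the orbit of $b$ has $n$ members, it follows that $n=Tn$ or $n=Tn+1$.
Parity excludes the second case. So the orbit is its own image under $T$,
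and its largest member $\nu$ satisfies $T\nu=\nu$. Let $|X|=\nu$ and
$m=|\pw(\pw(X))|$. Then $Tm=m$. Since $F(\nu)$ is undefined, every
$\lambda\in\WC$ satisfies $T^2\lambda\le m=T^2m$. Hence
$\lambda\le m=Tm\le T|V|$. So every member of $\WC$ is low, which is false.
$\Box$

\subsection{The partition}

\begin{lemma}\label{cut}
For every well-orderable set $W$ there is a well-orderable partition $\Pi$
of $V$ such that $|W|$ is within reach of $|\Pi|$.
\end{lemma}

Proof: We use the familiar device of first differences. Fix a
well-ordering of $W$. Let $\delta(x,y)$ be the first member of $W$ that
contains exactly one of $x$ and $y$, if there is one. Let $W_0$ be the set
of values of $\delta$. The pieces of $\Pi$ are the sets
\[ \{\langle x,y\rangle\mid\delta(x,y)=w\}\qquad(w\in W_0),\]
and one more piece containing everything else. The displayed set has the
same type as $w$. So $\Pi$ is well-orderable and $|\Pi|=|W_0|+1$.

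Put $t(x)=\{w\in W_0\mid x\in w\}$. If $t(x)=t(y)$, then $\delta(x,y)$ is
undefined, so $x$ and $y$ belong to the same members of $W$. Therefore
each $w\in W$ is determined by $\{t(x)\mid x\in w\}$. This set is two types
higher than $w$. So
\[ \{\{w\}\}\mapsto\{t(x)\mid x\in w\} \]
is a set, and it injects $\USC(\USC(W))$ into $\pw(\pw(W_0))$. $\Box$

\medskip
We can now prove Theorem~\ref{negative}. Apply Lemma~\ref{cut} to a set
whose cardinal is given by Lemma~\ref{reach}. Then $|\Pi|$ is not low.
Sending $\{x\}$ to the piece containing $x$ maps $\USC(V)$ onto $\Pi$. This
proves the first assertion and refutes the partition principle. A choice
function on $\Pi$ would inject it into $\USC(V)$, so there is none. Also
$\USC(V)$ and the disjoint union of $\USC(V)$ with $\Pi$ map onto each
other but are not equipotent. This refutes the dual Schr\"oder--Bernstein
theorem.

For the second assertion, suppose that $f(P)$ is a non-empty finite subset
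of $P$ for each $P\in\Pi$. Let
\[ E(P)=\{\langle x,y\rangle\mid x\mbox{ and }y\mbox{ belong to the same
members of }f(P)\}.\]
Then $P\mapsto\{E(P)\}$ is a set, and maps $\Pi$ into $\USC(V)$. The
equivalence relation $E(P)$ has finitely many classes, and every member
of $f(P)$ is a union of classes. As the sets $f(P)$ are non-empty and
disjoint, the map is finite-to-one. Since $\Pi$ is well-orderable, it is
either finite or equipotent with the range of the map. In both cases
$|\Pi|$ is low, a contradiction. $\Box$

\subsection{The first failure of choice}

Let $\kappa_*$ be the least cardinal of a well-orderable family of
non-empty sets without a choice function. We identify it with its initial
ordinal.

The axiom of Large Ordinals \cite{Hol01} says that for each non-Cantorian
ordinal $\alpha$ there is a finite sequence $s$, with $s_0=\Omega$ and
$s_{i+1}=Ts_i$, whose last term is less than $\alpha$.

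\begin{proposition}\label{first}
NF proves $\kappa_*\le T\kappa_*$. Hence CC implies $\kappa_*<T\kappa_*$,
and CC is inconsistent with Large Ordinals.
\end{proposition}

Proof: If $\mathcal F$ has no choice function, neither has
$\{\USC(A)\mid A\in\mathcal F\}$, whose cardinal is $T|\mathcal F|$. So
$\kappa_*\le T\kappa_*$, and CC rules out equality.

Suppose that $\kappa_*<T\kappa_*$, and let $s$ be given by Large Ordinals
for $\kappa_*$. We have $\kappa_*<T^2\kappa_*<s_0$. So there is an $i$ with
$s_{i+1}<\kappa_*\le s_i$. But then $T\kappa_*\le s_{i+1}<\kappa_*$, a
contradiction. $\Box$

\section{Diagrams}

\subsection{Introduction to this section}

We are going to construct sets $D_n$, for $n\in\Z$, such that $D_{n+1}$ and
$\pw(D_n)$ map onto each other. [Only ``symmetric'' subsets will be
counted.] Taking inverse images and using the ordinary
Schr\"oder--Bernstein theorem then gives a bijection between
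$\pw(D_{n+1})$ and $\pw(\pw(D_n))$. So the sets $\pw(D_n)$ form a model of
type theory.

Both surjections come from a set $A_n\subseteq D_{n+1}\setminus D_n$. A
point of $A_n$ carries a label, which names either a subset of $D_n$ or a
pair of points of $D_{n+1}$. It also has a set of neighbours in $D_n$, which
is unrelated to its label. The labels must not create any new subsets of
$D_n$, and the next definitions arrange this.

In this section we work in ZFC. No definition uses parameters.

\subsection{Indices and nodes}

An {\em index} is a pair $\beta=\langle m,g\rangle$ of ordinals with
$m\le g$. Put $\kappa_\beta=(\beth_m)^+$ and
\[ \langle m',g'\rangle\prec\langle m,g\rangle\iff m\le m'\mbox{ and }g'<g.\]
The relation $\prec$ is transitive and well-founded, and each index has only
a set of predecessors. Note that $\alpha\prec\beta$ implies
$\kappa_\alpha\ge\kappa_\beta$. Proposition~\ref{first} is the reason for
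this reversal.

A {\em $\beta$-node} is a finite sequence
$p=\langle\alpha_1,\ldots,\alpha_r\rangle$ with
$\beta\succ\alpha_1\succ\cdots\succ\alpha_r$. The {\em index of $p$} is
$\alpha_r$, or $\beta$ if $p$ is empty. A node $q$ is {\em below} $p$ if it
properly extends $p$.

\subsection{Diagrams and types}

We define $\beta$-diagrams, $\beta$-types and a cardinal $\nu_\beta$
together, by recursion on $\prec$.

\begin{definition}
A {\em $\beta$-diagram} is a set of {\em points} with the following
structure.
\begin{enumerate}
\item[(D1)] Each point has a {\em sort}, which is a $\beta$-node. Points of
empty sort are called {\em roots}.
\item[(D2)] Some unordered pairs of points are {\em joined}. Two points may
be joined only if their sorts have the form $p$ and $p\cat\alpha$.
\item[(D3)] Each point of sort $p\cat\alpha$ has a {\em colour} and a
{\em list}. The list is a sequence of points of the diagram whose sorts are
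below $p$. Either the colour is a fixed symbol $*$ and the list has length
$2$; or the colour is a pair $\langle\lambda,\Gamma\rangle$, where
$\lambda<\nu_\alpha$ and $\Gamma$ is a set of $\alpha$-types of length
$\lambda+1$, and the list has length $\lambda$. Roots have no colour or list.
\item[(D4)] If the node $q$ has index $\alpha$, there are fewer than
$\kappa_\alpha$ points of sort $q$.
\end{enumerate}
\end{definition}

[A point may occur in its own list.] Let $\nu_\beta$ be the least infinite
cardinal exceeding the size of every $\beta$-diagram. It exists by (D4).

A {\em subdiagram} is a set of points which contains the entries of the
lists of its members, with the induced structure. If $t$ is a sequence of
points, indexed by an ordinal, then $\cl(t)$ is the least subdiagram
containing its entries. The {\em $\beta$-type} $\tp(t)$ is the isomorphism
type of $\langle\cl(t),t\rangle$, made into a set by Scott's trick. Its
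{\em length} is that of $t$. The $\beta$-types of a given length form a set.
This completes the recursion.

Clearly $\cl(t\cat v)=\cl(t)\cup\cl(v)$.

\subsection{Operations on diagrams}\label{operations}

The following facts are immediate from the definition.

\begin{enumerate}
\item {\em Free amalgams.} If two $\beta$-diagrams intersect in a common
subdiagram, then their union, with no further joins, is a $\beta$-diagram.
Both are subdiagrams of it.

\item {\em Chains.} The union of a chain of fewer than $\kappa_\beta$
$\beta$-diagrams, each a subdiagram of the later ones, is a
$\beta$-diagram. [All the bounds in (D4) are regular and at least
$\kappa_\beta$.]

\item {\em Locality.} If the sort of $u$ is below $p$, then so is the sort
of every point of $\cl(u)$. Every point joined to $u$ has sort equal to $p$
or below $p$.

\item {\em Restriction.} Let $s$ be a $\beta$-diagram and $p$ a
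$\beta$-node of index $\alpha$. Take the points whose sorts are equal to or
below $p$, delete the prefix $p$ from their sorts, and erase the colours and
lists of the new roots. The result is an $\alpha$-diagram $s|p$. Conversely,
prefixing $p$ to all sorts turns a rootless $\alpha$-diagram into a rootless
$\beta$-diagram.
\end{enumerate}

\section{Getting a model of NF}

\subsection{The data}\label{data}

Throughout Sections 4 and 5 we are given:
\begin{enumerate}
\item A model $N$ of ZFC. [A sufficiently large finite fragment will do.]
\item An automorphism $j$ of $N$.
\item An index $\beta_0$ of $N$ with $\beta_0\prec j(\beta_0)$.
\end{enumerate}
Put $\beta_n=j^n(\beta_0)$ for $n\in\Z$. All diagrams, nodes and types are
those of $N$, and we identify a set of $N$ with the collection of its
members. An {\em $n$-diagram} is a $\beta_n$-diagram. For $n\le k$, let
$p_{k,n}$ be the $\beta_k$-node $\langle\beta_{k-1},\ldots,\beta_n\rangle$.
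We {\em raise} a rootless $n$-diagram to level $k$ by prefixing $p_{k,n}$ to
its sorts.

\subsection{The points}

We next build, outside $N$, a structure in which all rootless diagrams are
realized. It is assembled from {\em blocks}. Each block has a level and
finitely many predecessors. A finite set of blocks is {\em full} if it
contains the predecessors of its members. [Here ``finite'' has its meaning
in the metatheory.] We define by simultaneous induction the blocks and,
for each full set $F$ of blocks of level at most $n$, a rootless
$n$-diagram $[F]_n$.

\begin{enumerate}
\item A block of level $n$ is a triple $b=\langle\beta_n,F,s\rangle$, where
$F$ is as above and $s$ is a rootless $n$-diagram having $[F]_n$ as a
subdiagram. Its predecessors are the members of $F$. Let $s_b$ be the copy
of $s$ in which each point $x$ outside $[F]_n$ is renamed
$\langle b,x\rangle$.
\item $[F]_n$ is the union of the diagrams $s_b$ for $b\in F$, each raised
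to level $n$. In particular $[\emptyset]_n$ is empty.
\end{enumerate}

If we adjoin the members of $F$ one at a time, predecessors first, each step
is a free amalgam. So $[F]_n$ is a diagram, and it is a subdiagram of
$[G]_n$ when $F\subseteq G$. Each block and each $[F]_n$ is an element of
$N$. The automorphism $j$ permutes the blocks, raising levels by one.

From now on a {\em point} is a point of some $[F]_k$. We define sets of
points by their sorts at any sufficiently large level $k$:
\begin{enumerate}
\item $A_n$ consists of the points of sort $p_{k,n}$.
\item $D_n$ consists of the points whose sorts are below $p_{k,n}$.
\item For a $\beta_n$-node $p$, $D_n(p)$ consists of the points whose sorts
are below $p_{k,n}\cat p$.
\end{enumerate}
Thus $D_n\cup A_n\subseteq D_{n+1}$, every point lies in some $D_n$, and
$j$ carries $A_n$ and $D_n$ onto $A_{n+1}$ and $D_{n+1}$.

A {\em string} is a sequence $t\in N$ whose entries lie in a single
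$[F]_k$. The concatenation of two strings is a string. If the entries of
$t$ lie in $D_n\cup A_n$, let $\tp_n(t)$ be its type in $[F]_k|p_{k,n}$. This
does not depend on $F$ or on the large $k$ used. For $k>n$, one can
compute $\tp_n(t)$ from $\tp_k(t)$ in $N$. If $t$ lies in $D_n$, one can
also compute $\tp_k(t)$ from $\tp_n(t)$.

\begin{lemma}\label{extension}
Let $t$ be a string in $D_k$. Let $t'$ and $v'$ be sequences in a rootless
$k$-diagram $s$, with $\tp(t')=\tp_k(t)$. Then there is a string $v$ in
$D_k$ with $\tp_k(t\cat v)=\tp(t'\cat v')$.
\end{lemma}

Proof: Say $t$ lies in $[F]_l$, where $l\ge k$. Raise $s$ to level $l$,
identify $\cl(t')$ with $\cl(t)$, and form the free amalgam $s^*$ of $s$
and $[F]_l$ over $\cl(t)$. Then $b=\langle\beta_l,F,s^*\rangle$ is a block.
Let $v$ be the copy of $v'$ in $s_b$. $\Box$

\subsection{Symmetric relations}

A {\em domain} is one of the sets $D_n$, or a set of $N$. Let $R$ be a
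relation on a finite product of domains. Write $\bar u$ for its arguments
of the first kind and $\bar x$ for those of the second.

\begin{definition}
$R$ is {\em symmetric} if, for some $k$ at least as large as the
subscripts of its domains, there are a string $t$ in $D_k$ and a set
$\Gamma\in N$ such that
\[ R(\bar u,\bar x)\iff\langle\tp_k(t\cat\bar u),\bar x\rangle\in\Gamma.\]
We then say that $t$ {\em supports} $R$ at level $k$.
\end{definition}

The level may be increased, and $t$ may be replaced by any string
containing its entries. So finitely many symmetric relations have a common
support, and we may take it to enumerate a subdiagram. A relation all of
whose domains are sets of $N$ is symmetric iff it belongs to $N$. The image
of a symmetric relation under $j$ or $j^{-1}$ is symmetric.

\begin{lemma}\label{closure}
The relations supported by $t$ include equality, and are closed under
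Boolean operations and quantification over domains. Substituting an element
for an argument of a symmetric relation gives a symmetric relation.
\end{lemma}

Proof: Boolean operations, and quantifiers over sets of $N$, are handled by
operating on $\Gamma$ in $N$. To substitute a point, add it to the support.
Finally, by Lemma~\ref{extension}, $(\exists v\in D_n)R(\bar u,v,\bar x)$
holds iff there is a type $\tau$ of a sequence in a rootless $k$-diagram
such that:
\begin{enumerate}
\item $\tau$ extends $\tp_k(t\cat\bar u)$ by one entry, whose sort is below
$p_{k,n}$;
\item $\langle\tau,\bar x\rangle\in\Gamma$.
\end{enumerate}
This is a condition in $N$ on $\tp_k(t\cat\bar u)$ and $\bar x$. $\Box$

\medskip
The next lemma says that the labels on $A_n$, and everything higher up,
create no subsets of $D_n$.

\begin{lemma}\label{local}
Every symmetric subset of $D_n$ has the form
\[\{u\in D_n\mid\tp_n(t\cat u)\in\Gamma\},\]
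where $t$ is a string in $D_n\cup A_n$ of length less than
$\nu_{\beta_n}$, and $\Gamma\in N$.
\end{lemma}

Proof: Take a support $t^*$, at a level $k>n$, which enumerates a
subdiagram $c$. Let $t$ enumerate the points of $c$ in $D_n\cup A_n$. These
form the $n$-diagram $c|p_{k,n}$, so $t$ can be taken of length less than
$\nu_{\beta_n}$.

Let $u\in D_n$. By locality, $\cl(u)\subseteq D_n$, and a point of $c$ which
does not occur in $t$ is neither equal nor joined to any point of $\cl(u)$.
Now $\tp_n(t\cat u)$ records the structure of $\cl(u)$, and all equalities
and joins between $\cl(u)$ and the entries of $t$. The rest of the structure
of $c\cup\cl(u)$ belongs to the fixed diagram $c$. So a function of $N$
sends $\tp_n(t\cat u)$ to $\tp_k(t^*\cat u)$. The lemma follows. $\Box$

\subsection{Power sets}\label{power}

Let $X_n$ be the set of symmetric subsets of $D_n$. Call $a\in A_n$ a
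{\em code} if its colour is a pair $\langle\lambda,\Gamma\rangle$ and its
list $t$ lies in $D_n\cup A_n$. In this case put
\[ \val(a)=\{u\in D_n\mid\tp_n(t\cat u)\in\Gamma\}.\]
The relation ``$a$ is a code and $u\in\val(a)$'' has empty support, since
it can be read off from $\tp_{n+1}(a,u)$.

By Lemma~\ref{extension} at level $n+1$, any string in $D_{n+1}$, together
with any colour which (D3) allows for it, is the list and colour of some
point of $A_n$. This has two consequences.
\begin{enumerate}
\item By Lemma~\ref{local}, $\val$ maps the codes in $A_n$ onto $X_n$.
\item Every pair of points of $D_{n+1}$ is the list of a point of $A_n$ of
colour $*$.
\end{enumerate}

We now admit the sets $X_n$ as further domains, treating them as disjoint.
A relation involving them is symmetric, with support $t$, if this is true of
its pullback under $\val$. Lemma~\ref{closure} continues to hold, since
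equality of values has empty support. It also holds for quantifiers over
symmetric relations on a fixed product of sets $D_n$ and $X_n$. Indeed, by 1
and 2 these relations are uniformly represented by the members of a single
$X_k$.

\begin{lemma}\label{bijection}
There are bijections $h_n$ from $X_{n+1}$ onto the set of symmetric subsets
of $X_n$, such that the relation $x\in h_n(y)$ is symmetric, and
\[ x\in h_n(y)\iff jx\in h_{n+1}(jy).\]
\end{lemma}

Proof: For $a\in A_n$, let $\nb(a)\in X_n$ be the set of points of $D_n$
joined to $a$. The map $\nb$ is symmetric. It is also injective: if
$a\ne a'$, Lemma~\ref{extension} gives a point $u\in A_{n-1}$ [of colour
$*$, with list $\langle u,u\rangle$] which is joined to $a$ and not to $a'$.

For symmetric $Z\subseteq X_n$ and for $Y\in X_{n+1}$, put
\begin{align*}
\Phi(Z)&=\{a\in A_n\mid a\mbox{ is a code and }\val(a)\in Z\},\\
\Psi(Y)&=\{\nb(a)\mid a\in A_n\mbox{ has colour $*$, and its list begins
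with a point of }Y\}.
\end{align*}
Then $\Phi(Z)\in X_{n+1}$, and $\Psi(Y)$ is a symmetric subset of $X_n$. The
map $\Phi$ is injective by 1. The map $\Psi$ is injective by 2 and the
injectivity of $\nb$.

Let $B$ be the intersection of all symmetric subsets of $X_{n+1}$ which
contain the complement of the range of $\Phi$ and are closed under
$\Phi\circ\Psi$. By the remarks preceding the lemma, $B$ is symmetric. Put
$h_n(y)=\Psi(y)$ for $y\in B$, and $h_n(y)=\Phi^{-1}(y)$ otherwise. The usual
Schr\"oder--Bernstein argument shows that $h_n$ is a bijection; every set
used in that argument is symmetric. The relation $x\in h_n(y)$ is symmetric
for the same reason. Finally, $j$ carries each ingredient of the definition
of $h_n$ to the corresponding ingredient for $h_{n+1}$. $\Box$

\subsection{The model $Q$}

The underlying set of $Q$ is $X_0$, and
\[ x\in_Q y\iff x\in h_0(jy).\]

\begin{proposition}
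$Q$ is a model of NF.
\end{proposition}

Proof: The map $y\mapsto h_0(jy)$ is a bijection from $X_0$ onto the
symmetric subsets of $X_0$. This gives extensionality.

Consider the typed structure whose type $n$ is $X_n$, with $x\in h_n(y)$ as
membership. Let $\varphi(x_1,\ldots,x_r)$ be stratified, with $x_i$ assigned
type $n_i$. By Lemma~\ref{bijection} and induction on $\varphi$, it holds in
$Q$ iff its typed version holds of $j^{n_1}x_1,\ldots,j^{n_r}x_r$. Give the
comprehension variable type $0$, and fix the parameters. By
Lemma~\ref{closure}, $\varphi$ then defines a symmetric subset of $X_0$. So
it defines a set of $Q$. $\Box$

\subsection{Singletons and $j$}\label{dictionary}

We identify each set of $Q$ with its extension. The pairing function of $Q$
is symmetric, since it has a stratified definition with all three arguments
of one type. So the relations and functions of $Q$ are exactly the symmetric
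ones on $X_0$.

Define a symmetric injection $\iota:X_{-1}\to X_0$ by
$h_{-1}(\iota x)=\{x\}$. The singleton of $x$ in $Q$ is $\iota(j^{-1}x)$.
Hence, for a symmetric $Y\subseteq X_0$:
\begin{enumerate}
\item $Y$ is Cantorian iff there is a symmetric bijection between $Y$ and
$j^{-1}Y$ [equivalently, between $Y$ and $jY$].
\item $Y$ is strongly Cantorian iff the restriction of $j^{-1}$ to $Y$ is
symmetric.
\end{enumerate}

\section{Choice in the model}

\subsection{Linear orderings}\label{orderings}

Call a symmetric set {\em pure} if there is a symmetric bijection between it
and a set of $N$. Since $N$ satisfies choice, a pure subset of $X_0$ is
well-orderable in $Q$.

We shall use the following observation twice. Suppose that a symmetric
function $f$ maps a set of points onto $Y$, and that $f(u)$ depends only on
$\tp_k(t\cat u)$, where $t$ is a support of $f$. Then $Y$ is pure. For the
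set of types which occur, and the relation of giving the same value, are
symmetric and so lie in $N$; and $Y$ is in symmetric bijection with the
quotient.

\begin{lemma}\label{linear}
A subset $Y$ of $X_0$ with a symmetric linear ordering is pure. So LW holds
in $Q$.
\end{lemma}

Proof: Pull the ordering back to a total preorder $\le$ on the codes for
members of $Y$. Let $t$ support it at level $k$ and enumerate a subdiagram
$c$. Suppose that $u$ and $u'$ are such codes and
$\tp_k(t\cat u)=\tp_k(t\cat u')$.

Freely amalgamate $\cl(t\cat\langle u,u'\rangle)$ with a new copy of
$\cl(t\cat u)$ over $c$. Realize the result by Lemma~\ref{extension}, and let
$v$ be the new copy of $u$. The four pairs
\[\langle u,v\rangle,\quad\langle v,u\rangle,\quad\langle u',v\rangle,\quad
\langle v,u'\rangle\]
have the same type over $t$: each generates the free amalgam of two copies
of $\cl(t\cat u)$ over $c$. The relation $\le$ holds of one of these pairs,
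so it holds of all four. Thus $\val(u)=\val(v)=\val(u')$, and the
observation applies. $\Box$

\medskip
A well-ordering of $Q$ is therefore symmetrically isomorphic to an ordering
in $N$. The latter is a well-ordering in $N$, because its subsets in $N$ are
symmetric. Symmetric maps between sets of $N$ lie in $N$. So we may identify
the ordinals of $Q$ with an initial segment of the ordinals of $N$, and
initial ordinals then correspond. By section~\ref{dictionary}, $T$ becomes
$j^{-1}$ under this identification.

\subsection{Cantorian sets}

\begin{lemma}\label{cantorian}
Every Cantorian set of $Q$ is pure.
\end{lemma}

Proof: Let $Y$ be a symmetric subset of some $X_n$ which is not pure, and
let $k>n$. Let $P_k(Y)$ be the set of $\beta_k$-nodes $p$ such that there is a
symmetric partial map from $D_k(p)$ onto $Y$. It contains the empty node,
because of $\val$. By section~\ref{power} it is a symmetric set of nodes, so
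it belongs to $N$.

We claim that any two members of $P_k(Y)$ are comparable. Suppose that
$p$ and $p'$ are incomparable members, with maps $f$ and $f'$. Let $t$
support both maps at a level $l\ge k$. For $u\in D_k(p)$ and $u'\in D_k(p')$,
locality shows that $\cl(u)$ and $\cl(u')$ are disjoint and that there are
no joins between them. So $\tp_l(t\cat\langle u,u'\rangle)$ is determined by
$\tp_l(t\cat u)$ and $\tp_l(t\cat u')$.

Given $u$ in the domain of $f$, choose $u'$ with $f(u)=f'(u')$. This relation
between $u$ and $u'$ is supported by $t$. So if $v$ has the same type over
$t$ as $u$, then also $f(v)=f'(u')$. Thus $f(u)$ depends only on
$\tp_l(t\cat u)$, and $Y$ is pure. This contradiction proves the claim.

Since $\prec$ is well-founded in $N$, the chain $P_k(Y)$ has a longest
member. Let $L_k(Y)$ be its length, a natural number of $N$. It is
unchanged if $Y$ is replaced by its image under a symmetric bijection.

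Now $D_{k+1}(\langle\beta_k\rangle\cat p)=D_k(p)$. In particular
$\langle\beta_k\rangle\in P_{k+1}(Y)$, so by the claim every non-empty member
of $P_{k+1}(Y)$ begins with $\beta_k$. Hence
\[ L_{k+1}(Y)=L_k(Y)+1.\]
On the other hand, applying $j$ gives $L_{k+1}(jY)=j(L_k(Y))$.

If $Y\subseteq X_0$ were Cantorian and not pure, we should therefore have
\[ j(L_1(Y))=L_2(jY)=L_2(Y)=L_1(Y)+1.\]
This is impossible, because $j$ preserves parity. $\Box$

\subsection{Dependent choices}

\begin{lemma}\label{dc}
Let $\lambda$ be an infinite initial ordinal of $Q$ with
$j(\lambda)=\lambda$ and $\lambda<\kappa_{\beta_0}$. Then $DC_\lambda$ holds
in $Q$.
\end{lemma}

Proof: Take a partial order of $Q$ satisfying the hypothesis of
$DC_\lambda$. Pull it back to codes, and let $t$ support it and its
underlying set at level $k$. Applying $j^k$ to $\lambda<\kappa_{\beta_0}$
gives $\lambda<\kappa_{\beta_k}$.

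For $\xi\le\lambda$, let $S_\xi$ be the set of types $\tp_k(t\cat v)$, where
$v$ is a string of length $\xi$ which codes a strictly increasing sequence.
By Lemma~\ref{extension}, these are exactly the types in rootless
$k$-diagrams which extend $\tp_k(t)$ and satisfy certain conditions, given by
sets of $N$, on each new entry and each pair of new entries. So
$\langle S_\xi\mid\xi\le\lambda\rangle$ belongs to $N$.

If $\xi<\lambda$, every member of $S_\xi$ extends to a member of
$S_{\xi+1}$. To see this, realize it by a string $v$. The map
$\eta\mapsto\val(v_\eta)$ is supported by $v$, so its range is a chain of
type $\xi$ in $Q$. Append to $v$ a code for a strict upper bound of this
chain.

If $\xi\le\lambda$ is a limit, then a sequence in $N$ of members of the
$S_\eta$ $(\eta<\xi)$, each extending the earlier ones, determines a chain
of diagrams. Its union is a diagram, because $\xi<\kappa_{\beta_k}$. So the
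sequence has a limit in $S_\xi$.

Transfinite recursion in $N$ now produces a member of $S_\lambda$. Any string
which realizes it gives a chain of type $\lambda$ in $Q$. $\Box$

\subsection{Criteria for CC and for NFB}

\begin{proposition}\label{crit1}
Suppose that every ordinal of $Q$ fixed by $j$ is less than
$\kappa_{\beta_0}$. Then $Q$ satisfies CC, CDC and LW.
\end{proposition}

Proof: Only CC remains, and we argue in $Q$. Let $\mathcal F$ be an infinite
Cantorian family of non-empty sets. By Lemma~\ref{cantorian}, we may
well-order it. Its cardinal $\lambda$ is Cantorian, hence low. So $\lambda^+$
exists, and it is Cantorian too.

Suppose that $\mathcal F$ has no choice function. Order the choice functions
on proper initial segments of $\mathcal F$ by inclusion. The union of any
chain is again such a function, and it can be extended by one step. So
$DC_{\lambda^+}$ gives a chain of type $\lambda^+$. But the members of a
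chain have distinct domains, and $\mathcal F$ has only $T\lambda=\lambda$
initial segments. $\Box$

\begin{proposition}\label{crit2}
Suppose that the ordinals of $N$ fixed by $j$ form an initial segment $C$.
Suppose also that every subcollection of $C$ definable in the structure
formed by $N$, $j$ and the objects of Section 4 has the form $w\cap C$ for
some $w\in N$. Then $Q$ is a model of NFB.
\end{proposition}

Proof: Let $Y$ be Cantorian. By Lemma~\ref{cantorian} there is a symmetric
bijection $e:\lambda\to Y$, where $\lambda$ is a cardinal of $N$. Then
$j^{-1}ej$ is a symmetric bijection from $j^{-1}(\lambda)$ onto $j^{-1}Y$.
Since $Y$ is Cantorian, $\lambda$ and $j^{-1}(\lambda)$ are equipotent in
$N$, so they are equal. Thus $j$ fixes every ordinal below $\lambda$, and
$j^{-1}e=j^{-1}ej$ is symmetric. Composing with $e^{-1}$ shows that the
restriction of $j^{-1}$ to $Y$ is symmetric. This proves (A). It also shows
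that the Cantorian ordinals of $Q$ lie in $C$.

For (B), let $e$ be the symmetric isomorphism from the set of all ordinals of
$Q$ onto an ordinal of $N$. Then $e(\alpha)$ is the order type of the
ordinals below $\alpha$, which is $T^2\alpha$. So $e$ maps Cantorian ordinals
into $C$. If $S$ is a definable collection of Cantorian ordinals, choose
$w\in N$ with $w\cap C=e[S]$. The set $e^{-1}[w]$ is symmetric, and its
Cantorian members are exactly the members of $S$. $\Box$

\section{Getting the automorphism}

\subsection{What is needed}

It suffices for section~\ref{data} to have ordinals $m$ and $g$ of $N$ with
\begin{equation}\label{mixed}
j(m)<m<g<j(g).
\end{equation}
We then take $\beta_0=\langle m,g\rangle$. To obtain CC we must also control
the fixed ordinals. We do this twice, once for each of the first two parts
of Theorem~\ref{positive}.

\subsection{Without large cardinals}\label{zfc}

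Work in ZFC. By reflection, take a $V_\theta$ which satisfies the finitely
many axioms that we need. Let $I$ be the linear order consisting of two
copies of $\Z$, one after the other. Let $N$ be the iterated ultrapower of
$V_\theta$ along $I$ by a non-principal ultrafilter on $\omega$.

We use the following facts about this construction, which is due to Gaifman;
see \cite[Sections 2 and 3]{EKM}. The model $N$ is an elementary extension of
$V_\theta$. Its generators $c_i$ $(i\in I)$ are nonstandard natural numbers,
increasing with $i$. An automorphism of $I$ without fixed points induces an
automorphism of $N$ which permutes the generators accordingly, and whose
fixed points are exactly the elements of $V_\theta$.

Let $j$ be induced by shifting the first copy of $\Z$ down and the second
copy up. Take for $m$ a generator from the first copy, and for $g$ one from
the second. Then (\ref{mixed}) holds.

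If $\beta$ is an index with finite entries, there are only finitely many
$\beta$-nodes. Induction on $\prec$ shows that $\nu_\beta<\beth_\omega$, and
that there are fewer than $\beth_\omega$ $\beta$-types of length at most
$\nu_\beta$. Apply this in $N$ to the indices $\beta_k$. The proof of
Lemma~\ref{linear} then shows that every ordinal of $Q$ is below
$\beth_\omega^N$.

A fixed ordinal below $\beth_\omega^N$ comes from $V_\theta$. So it is below
$\beth_r^N$ for some standard $r$, and hence below $\kappa_{\beta_0}$.
Proposition~\ref{crit1} now gives part 1 of Theorem~\ref{positive}.

\subsection{Using the weakly compact cardinal}\label{wc}

Assume that NFUB is consistent. We quote the following from
\cite[Theorem 1.1 and sections 3.1 and 3.6]{Sol}. There is a model $M$ of ZFC
without power set, satisfying $V=L$, with a weakly compact cardinal
$\kappa$. There are a model $N$ of ZFC and an automorphism $j$ of $N$, both
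classes of $M$, such that:
\begin{enumerate}
\item There is, in $M$, an elementary embedding $i$ of $L_\kappa$ onto an
initial segment of $N$.
\item The fixed points of $j$ are exactly the elements of the range of $i$.
\item For each $S\subseteq L_\kappa$ in $M$ there is a $w\in N$ such that
$x\in S\iff i(x)\in_N w$ for all $x\in L_\kappa$.
\end{enumerate}

We also need (\ref{mixed}), and for this we make one change in Solovay's
construction. His $N$ is the direct limit of a sequence of models with
automorphisms satisfying 1 and 2. The sequence starts from $L_\kappa$ with
the identity, and its embeddings commute with the automorphisms.

Each successor step adds an ordinal which is moved upward. In the notation
of \cite[section 5.7]{Sol}, the new automorphism is $kj^\star$, and the
ordinal is $[H]$, where $H(x)=i(x(0))$. The map $j^\star$ fixes $[H]$,
because the values of $H$ are fixed by the old automorphism. The map $k$
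sends $[H]$ to the class of $x\mapsto i(x(1))$, which is larger.

After the first step, replace the automorphism by its inverse. This
preserves 1 and 2, and does not disturb the embedding from the initial model.
Continue as before. In the limit, the ordinal added at the first step is
moved down, and the one added at the second step is moved up. Let $m$ be the
smaller of these two ordinals and $g$ the larger. Replacing $j$ by $j^{-1}$ if
necessary, we have (\ref{mixed}), and 1--3 still hold.

Now carry out Section 4 inside $M$. Blocks are finite objects built from
elements of $N$, and members of $X_n$ are represented by their codes. So all
the objects of that section are uniformly definable classes of $M$. A
collection of fixed ordinals definable from them corresponds under $i$ to a
subset of $\kappa$ in $M$, by separation. So 3 applies to it, and
Proposition~\ref{crit2} shows that $Q$ is a model of NFB. By 1 and 2, every
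fixed ordinal is below $m$, and so below $\kappa_{\beta_0}$. Thus
Proposition~\ref{crit1} applies as well. This proves part 2 of
Theorem~\ref{positive}.

\section{Postscript: the antichain principle}

For part 3 of Theorem~\ref{positive}, replace (D4) by the requirement that
diagrams be finite. Then every $\nu_\beta$ is $\omega$. We lose the closure
of diagrams under chains, but this was used only for Lemma~\ref{dc} and
Proposition~\ref{crit1}. So the data of section~\ref{zfc} still give a model
$Q$ of NF, and those of section~\ref{wc} still give a model of NFB.

Take a partial order of $Q$, and pull it back to a preorder $\le$ on codes.
Let $t$ be a finite string supporting it at level $k$. The proof of the next
lemma is a simple instance of extending a partial automorphism, in the manner
of Hrushovski \cite{Hru}.

\begin{lemma}
If $\tp_k(t\cat u)=\tp_k(t\cat u')$ and $u\le u'$, then $u'\le u$.
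\end{lemma}

Proof: We begin in $N$. Let $s=\cl(t\cat\langle u,u'\rangle)$. Let $\phi$ be
the isomorphism from $\cl(t\cat u)$ onto $\cl(t\cat u')$ which fixes $t$ and
sends $u$ to $u'$. As a partial injection of the finite set $s$, it splits
into cycles and paths. Choose $r>2|s|$ divisible by the length of every cycle.

Take copies $s\times\{i\}$ of $s$, for $i$ modulo $r$, and identify
$\langle\phi(x),i\rangle$ with $\langle x,i+1\rangle$. Then
$\langle x,i\rangle$ and $\langle x',i'\rangle$ are identified iff
$x=\phi^d(x')$ for some integer $d\equiv i'-i\pmod r$. For points on a cycle,
every such $d$ will do. For points on a path we must have $|d|<|s|$, and at
most one $d$ in the residue class is this small.

It follows that no two points of one copy are identified. It also follows
that the overlap of any two copies is given by a single power of $\phi$, which
preserves sorts, colours, lists, joins and non-joins. So the result is a
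finite diagram with each copy as a subdiagram. All the copies share $t$.

Let $u_i$ be the $i$th copy of $u$. Then $u_{i+1}$ is the $i$th copy of $u'$,
so $\langle u_i,u_{i+1}\rangle$ has the same type over $t$ as
$\langle u,u'\rangle$. Realize the diagram over $t$ by
Lemma~\ref{extension}. We obtain
\[ u_0\le u_1\le\cdots\le u_{r-1}\le u_0.\]
The relation $u_i\le u_{i'}$ between subscripts belongs to $N$, so induction
in $N$ gives $u_1\le u_0$. Hence $u'\le u$. $\Box$

\medskip
For each type $\tau=\tp_k(t\cat u)$ of a code in the preorder, let $Y_\tau$ be
the set of values of the codes of that type. By the lemma, $Y_\tau$ is an
antichain. Say that $\tau$ and $\tau'$ {\em clash} if some member of
$Y_\tau$ is comparable with [possibly equal to] some member of $Y_{\tau'}$.
In that case every member of $Y_\tau$ is comparable with some member of
$Y_{\tau'}$, because this property of a code is supported by $t$.

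The relation of clashing belongs to $N$. Choose in $N$ a maximal set of types
no two of which clash. The union of the corresponding sets $Y_\tau$ is
symmetric, and it is a maximal antichain. This completes the proof of
Theorem~\ref{positive}.

\end{document}
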